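\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\begin{frontmatter}

\title{Near-Linear Bounds for Distances on Rhombus Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number $d$ of flips needed to link two rhombus tilings of a zonotope is at least their Hamming-distance $h$.
Bodini, Fernique, Rao and R\'emila showed that $d=h$ when the number $n$ of edge directions is at most four, and that equality can fail for $n\geq 5$.
We show that it never fails by much: one has $d\leq(n-2)h$ for every $n\geq 3$, and $d=O(h\log^3h)$ with a constant which depends neither on $n$ nor on the domain.
We also show that computing $d$ is NP-hard for every fixed $n\geq 5$.
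This threshold is optimal unless $\mathrm{P}=\mathrm{NP}$; hardness was known for an unbounded number of directions.
None of the proofs uses a computer.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Rhombus tilings are a standard model of quasicrystals, and their elementary rearrangement is the {\em flip}, which exchanges the two ways of filling a hexagon with three rhombi.
Any two tilings of a simply connected domain are linked by flips \cite{kenyon}.
The same graphs describe triangle flips on pseudoline arrangements and braid moves on reduced words \cite{elnitsky}.
Their diameter is known in the case of zonotopes \cite{GMS}, but it says little about the distance between two given tilings, especially when these look alike.

A natural measure of likeness is the {\em Hamming-distance}, which counts the triples of pseudolines oriented differently in the two tilings.
It is easy to compute, and it is a lower bound on the flip-distance.
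Felsner and Weil \cite{FW} found a pair for which this bound is not attained.
Bodini, Fernique, Rao and R\'emila \cite{BFRR} then determined, partly by computer, the zonotopes on which the two distances coincide: those with at most four edge directions, and those with side lengths $(a,b,c,d,1)$ or $(2,2,2,2,2)$.
For the other zonotopes their theorem gives no upper bound.

Recently, Marc \cite{marc} showed that the difference between the two distances can be twice the vertex cover number of an arbitrary graph.
Computing the flip-distance is therefore NP-hard, which answers a question from \cite{radtke}.
The number of edge directions in his construction grows with the graph.

Two questions thus remain.
Can tilings be close for the Hamming-distance and yet far apart for the flip-distance?
And is the flip-distance already hard to compute for decagonal tilings, the first case in which the two distances differ?

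The main result of this paper answers the first question up to a polylogarithmic factor.
The ratio between the two distances is at most $n-2$ when there are $n$ edge directions, however large the domain is.
It is also at most a constant times the cube of the logarithm of the Hamming-distance, however large $n$ is.
We know of no earlier bound on this ratio outside the cases of equality.
Whether an absolute constant bounds it is left open.
We then answer the second question: five directions suffice for NP-hardness.
These results are stated as Theorems~\ref{th:main} and~\ref{th:hard} in Section~\ref{sec:comparison}.
Sections~\ref{sec:tilings} and~\ref{sec:distances} set up pseudolines and distances.

\section{Tilings, pseudolines and cells}
\label{sec:tilings}

Take $n\geq 3$ unit vectors $\vec v_1,\ldots,\vec v_n$ with increasing arguments in $[0,\pi)$.
For positive integers $a_1,\ldots,a_n$, the {\em zonotope} $(a_1,\ldots,a_n)$ is the Minkowski sum of the segments $[0,a_b\vec v_b]$.
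We consider its edge-to-edge tilings by the rhombi spanned by two of these vectors.

Following de Bruijn \cite{debruijn}, join the midpoints of opposite edges in every tile.
This yields an arrangement of {\em pseudolines}, or {\em lines} for short, in a disc.
The $a_b$ lines which cross the edges parallel to $\vec v_b$ form the $b$-th {\em bundle}, and $\beta(i)$ denotes the bundle of the line $i$.
Two lines cross once if their bundles differ, and are disjoint otherwise.
No three lines share a point.
The ends of the lines are the same for all the tilings, and appear around the disc in the bundle order $1,\ldots,n,1,\ldots,n$.
Conversely, every such arrangement comes, up to isotopy, from a unique tiling (see \cite{elnitsky,kenyon}), and we identify the two.

An arrangement can be drawn as a {\em wiring diagram}: the lines run from left to right, they start with bundle $1$ on top and bundle $n$ at the bottom, and at each crossing the line of the smaller bundle goes down.

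The crossings divide the lines into {\em segments}, and the lines divide the disc into {\em cells}.
A {\em boundary cell} is one which touches the boundary of the disc.
We record a cell by its {\em sign vector}, that is, by the side of each line on which it lies.
This allows us to compare cells $u$ and $v$ of different tilings: $|u-v|$ is the number of lines on which their signs differ.
All the tilings have the same boundary cells.
The following classical fact shows in particular that a sign vector determines at most one cell of a tiling.

\begin{lemma}\label{lem:path}
Any two cells of a tiling are joined by a path which crosses each line at most once.
\end{lemma}

\begin{proof}
Take a path which avoids the crossings and meets the lines as few times as possible.
Suppose that it crosses a line $i$ at two successive points $x$ and $y$.
Every line which crosses $i$ between $x$ and $y$ separates these points, hence meets the path between them.
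Running alongside $i$ from $x$ to $y$, without crossing it, would thus give a better path.
\end{proof}

\section{Distances between tilings}
\label{sec:distances}

A {\em triangle} is a triple of pairwise crossing lines; we use the same word for the region that they bound in a tiling.
Its {\em middle} line is the one whose bundle is between the other two.
A triangle is {\em positive} in a tiling if, in the wiring diagram, its middle line passes above the opposite vertex.
Equivalently, either of its two other lines passes below the opposite vertex.
It is {\em negative} otherwise.
A {\em flip} moves one side of a triangular cell across the opposite vertex.
It changes the sign of this triangle and of no other.

\begin{definition}[\cite{BFRR}]
Let $S$ and $T$ be tilings of the same zonotope.
Their {\em flip-distance} $d(S,T)$ is the length of a shortest sequence of flips from $S$ to $T$.
A triangle is {\em inverted} if its signs in $S$ and $T$ differ, and the {\em Hamming-distance} $h(S,T)$ is the number of inverted triangles.
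\end{definition}

A sequence from $S$ to $T$ flips each inverted triangle an odd number of times and each other triangle an even number of times, so that $h\leq d$.
We shall freely use two facts, which are checked on three lines.
Two lines $j$ and $k$ cross a line $i$ in different orders in $S$ and $T$ if and only if $(i,j,k)$ is an inverted triangle.
The same condition characterizes when the crossing $i\cap j$ lies on different sides of $k$ in $S$ and $T$.
We write $h_i$ for the number of inverted triangles which use the line $i$; thus $\sum_ih_i=3h$.

We also need to compare two tilings cell by cell.

\begin{definition}
For a cell $v$ of $T$, let $r(v)$ be the minimum of $|u-v|$ over the cells $u$ of $S$.
The {\em deviation} $\rho(S,T)$ is the sum, over the segments of $T$, of $r(v)+r(v')$, where $v$ and $v'$ are the cells on the two sides of the segment.
\end{definition}

Diaconis and Graham \cite{DG} proved that a permutation $\pi$ with $I$ inversions satisfies $I\leq\sum_x|\pi(x)-x|\leq 2I$.
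The next lemma is a two-dimensional analogue, with constants independent of $n$.

\begin{lemma}\label{lem:deviation}
Any two tilings satisfy $\frac38\,h(S,T)\leq\rho(S,T)\leq 12\,h(S,T)$.
\end{lemma}

\begin{proof}
A cell $v$ of $T$ with $r(v)>0$ is not a boundary cell, so it has as many sides as corners.
Let $i\cap j$ be one of its corners.
In $S$, one of the four cells around $i\cap j$ agrees with $v$ on $i$ and $j$, and it differs from $v$ exactly on the lines $k$ such that $(i,j,k)$ is inverted.
The number of these lines thus bounds $r(v)$.
A triangle has three vertices, each of which is a corner of four cells, whence $\rho\leq12h$.

For the other inequality, choose for each cell $v$ of $T$ a cell $\varphi(v)$ of $S$ with $|\varphi(v)-v|=r(v)$.
Fix a line $p$ and orient it.
Call a cell $w$ {\em wrong} if $w$ and $\varphi(w)$ differ on $p$.
Let $P_y$ and $Q_y$ be the sets of the first $y$ lines crossed by $p$, in $S$ and in $T$ respectively.
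The inequality of Diaconis and Graham reads
\begin{equation}\label{eq:DG}
h_p\leq\sum_{y\geq1}|P_y\,\triangle\,Q_y|.
\end{equation}

Fix $y\geq1$.
In $T$, let $k$ be the $y$-th line crossed by $p$, let $e$ be the segment of $p$ which follows this crossing, and let $v$ and $v'$ be the cells on its two sides.
They are consecutive in the sequence of the cells which border $k$ on the side of $e$.
If $\varphi(v)$ and $\varphi(v')$ are on opposite sides of $p$, put $w_0=v$, $w_1=v'$ and $t=0$.
Otherwise exactly one of $v$ and $v'$ is wrong.
Call it $w_1$, call the other one $w_0$, and let $w_2,w_3,\ldots$ be the next cells of the sequence, going away from $p$.
The last one is a boundary cell, hence is not wrong.
Let then $t\geq1$ be such that $w_1,\ldots,w_t$ are wrong and $w_{t+1}$ is not.

In both cases $\varphi(w_t)$ and $\varphi(w_{t+1})$ are on opposite sides of $p$.
The path between them given by Lemma~\ref{lem:path} crosses a segment of $p$ in $S$, say the one reached after $z$ crossings.
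On every other line, this segment agrees with $\varphi(w_t)$ or with $\varphi(w_{t+1})$.
It can thus differ from $e$ only on the $t$ lines which separate $w_1$ from $w_{t+1}$, and on the lines where $w_t$ or $w_{t+1}$ differs from its image.
Since $|w_t-w_0|=|w_{t+1}-w_1|=t$, we get
$$
|P_z\,\triangle\,Q_y|\leq t+r(w_t)+r(w_{t+1})\leq 3t+r(v)+r(v').
$$
Moreover $|P_y\,\triangle\,P_z|=|y-z|\leq|P_z\,\triangle\,Q_y|$, so that
$$
|P_y\,\triangle\,Q_y|\leq 6t+2r(v)+2r(v').
$$

Let us sum over $p$ and $y$.
The terms $r(v)+r(v')$ add up to at most $\rho$.
So do the numbers $t$.
Indeed, $\rho$ counts the triples made of a segment of $T$, a cell $w$ beside it, and a line on which $w$ and $\varphi(w)$ differ.
The cells $w_1,\ldots,w_t$ give $t$ such triples, with a segment of $k$ and the line $p$, and each of these determines $p$ and $y$.
With \eqref{eq:DG}, this gives $3h\leq8\rho$.
\end{proof}

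\section{Bounding the flip-distance}
\label{sec:comparison}

\subsection{Main results}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property.
Consider two distinct tilings of a zonotope with $n\geq3$ bundles, at flip-distance $d$ and Hamming-distance $h$.
Let $N\leq 3h$ be the number of lines which belong to an inverted triangle.
Then
$$
d\leq(n-2)\,h\qquad\text{and}\qquad d\leq C\,h\,(\log N)^3.
$$
\end{theorem}

\begin{theorem}\label{th:hard}
Fix $n\geq5$.
Given two tilings of a zonotope with $n$ bundles, as lists of tiles, and an integer $K$, it is NP-complete to decide whether their flip-distance is at most $K$.
\end{theorem}

For $n\leq4$ this problem is polynomial, since $d=h$ \cite{BFRR}.
The next three subsections prove, in this order, the first bound of Theorem~\ref{th:main}, Theorem~\ref{th:hard}, and the second bound.
Both bounds rely on an operation which moves one crossing over a long distance.

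Let $i$ and $j$ be crossing lines, joined by an arc drawn inside one cell.
This arc (the {\em base}) and the parts of $i$ and $j$ which lead from it to $i\cap j$ (the {\em sides}) bound a {\em wedge}.
Any other line which meets the wedge crosses each side exactly once.
The {\em transfer} along the wedge undoes the crossing $i\cap j$ and makes the two lines cross at the base instead, so that the two sides exchange their names (Fig.~\ref{fig:transfer}).
This operation is the flip of subword complexes and of pseudoline arrangements with contact points \cite{KM,PP}.
We decompose it by the usual sweeping argument (see \cite{radtke,SH}).

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}
\fill[gray!20] (0.6,0)--(3.2,0)--(3.6,0.5)--(3.2,1)--(0.6,1)--cycle;
\draw[very thick] (0,1) node[left]{$i$}--(3.2,1)--(4,0)--(4.3,0);
\draw[very thick,dashed] (0,0) node[left]{$j$}--(3.2,0)--(4,1)--(4.3,1);
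\draw[dotted,thick] (0.6,0)--(0.6,1);
\draw (1.3,1.5) node[above]{$k$}--(2.9,-0.5);
\draw (1.3,-0.5)--(2.9,1.5) node[above]{$l$};
\draw[->] (4.9,0.5)--(5.7,0.5);
\begin{scope}[xshift=6.6cm]
\draw[very thick] (0,1) node[left]{$i$}--(0.2,1)--(1,0)--(4.3,0);
\draw[very thick,dashed] (0,0) node[left]{$j$}--(0.2,0)--(1,1)--(4.3,1);
\draw (1.3,1.5) node[above]{$k$}--(2.9,-0.5);
\draw (1.3,-0.5)--(2.9,1.5) node[above]{$l$};
\end{scope}
\end{tikzpicture}
\caption{A wedge with its dotted base (left) and the result of the transfer (right).}
\label{fig:transfer}
\end{figure}

\begin{lemma}\label{lem:transfer}
Consider a wedge of $i$ and $j$ which is crossed by $L$ lines and has $A$ crossings in its interior.
The transfer can be performed by $L+2A$ flips.
These flip once the triangle $(i,j,k)$ for each of the $L$ lines $k$, and once both $(i,k,l)$ and $(j,k,l)$ for each of the $A$ crossings $k\cap l$.
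\end{lemma}

\begin{proof}
Assume $A>0$ and number the $L$ lines in their order along $i$.
If a line $k$ has a crossing inside the wedge, let $f(k)$ be the first line that it meets there, starting from $i$.
Choose $k$ with $|f(k)-k|$ minimal.
The $k$-side of the triangle $(i,k,f(k))$ is not crossed.
A line $l$ which cuts this triangle therefore crosses its two other sides, and its number is strictly between $k$ and $f(k)$.
Then $f(l)$ is $f(k)$ or another such line, against the choice of $k$.
The triangle is thus a cell, and moving $i$ across $k\cap f(k)$ removes one crossing from the wedge.

After $A$ such flips, the $L$ lines are disjoint inside the wedge, and $L$ flips move $i\cap j$ across them up to the base.
The line $j$ now runs where $i$ ran.
It remains to undo the first $A$ flips in reverse order, with $j$ in the role of $i$.
\end{proof}

\subsection{Few bundles}

We first prove that $d\leq(n-2)h$.
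The idea is that well-chosen transfers only delete inverted triangles or replace them one for one, and that a replacement always shifts a bundle index in a prescribed direction.

Give to a triangle with bundles $a<b<c$ the {\em weight} $(a-b+c)-2$ if it is positive, and $(n-1)-(a-b+c)$ if it is negative.
Both numbers are non-negative, and their sum is $n-3$.
Let $W(S,T)$ be the total weight of the inverted triangles, taken with their signs in $S$.

\begin{lemma}\label{lem:weight}
Any two tilings satisfy $d(S,T)\leq h(S,T)+2W(S,T)$.
\end{lemma}

\begin{proof}
Draw both tilings as wiring diagrams.
Assume that they coincide to the left of some vertical cut, which is initially at the far left.
Let $i\cap j$ be the next crossing of $T$, with $i$ just above $j$ on the cut, so that $\beta(i)<\beta(j)$.
In $S$, these two lines bound a wedge with its base on the cut.
The transfer along this wedge extends the common part of the two diagrams by one crossing.
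By Lemma~\ref{lem:transfer}, it suffices to show that it decreases $h+2W$ by at least $L+2A$.

Let $k$ cross the wedge.
Along $i$, it comes before $j$ in $S$ and after $j$ in $T$.
The triangle $(i,j,k)$ is thus inverted, and the transfer corrects it.
This gives a decrease of at least $L$.
Note also that, on the cut, $k$ is above both $i$ and $j$ or below both of them.
As it crosses them afterwards, we have
\begin{equation}\label{eq:outside}
\beta(k)<\beta(i)\qquad\text{or}\qquad\beta(k)>\beta(j).
\end{equation}

Let now $q=k\cap l$ lie inside the wedge.
Before the transfer, $q$ is below $i$ and above $j$; after it, $q$ is above $i$ and below $j$.
In $T$, the crossing $q$ comes after $i\cap j$, at a place where $j$ is above $i$.
There are therefore three cases.
\begin{enumerate}
\item In $T$, $q$ is above $i$ and below $j$.
The transfer corrects the two inverted triangles $(i,k,l)$ and $(j,k,l)$.
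\item In $T$, $q$ is above both lines.
The inverted triangle $(i,k,l)$, where $i$ passes above $q$, is replaced by the inverted triangle $(j,k,l)$, where $j$ passes above $q$.
By \eqref{eq:outside}, $i$ is the middle line of the first one if and only if $j$ is the middle line of the second one.
If so, both are positive and $b$ increases.
If not, both are negative and $a$ or $c$ increases.
The weight decreases either way.
\item In $T$, $q$ is below both lines.
The inverted triangle $(j,k,l)$, where $j$ passes below $q$, is replaced by $(i,k,l)$, where $i$ passes below $q$.
Either both are negative and $b$ decreases, or both are positive and $a$ or $c$ decreases.
The weight decreases again.
\end{enumerate}
Each of the $A$ crossings thus decreases $h+2W$ by at least $2$.
\end{proof}

An inverted triangle has opposite signs in the two tilings, so that $W(S,T)+W(T,S)=(n-3)h$.
Averaging the bounds of Lemma~\ref{lem:weight} for $(S,T)$ and for $(T,S)$ gives the first bound of Theorem~\ref{th:main}.

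\subsection{Five bundles}

We turn to Theorem~\ref{th:hard}.
For a directed graph $G$, let $\tau(G)$ be the least number of vertices whose deletion leaves no directed cycle.
Computing $\tau(G)$ is NP-hard \cite{karp}.
Subdividing every arc does not change $\tau(G)$, so we may assume that $G$ is bipartite.
Like Marc \cite{marc}, we encode an optimum exactly in the difference $d-h$, but the construction is different.

\begin{lemma}\label{lem:five}
Given a bipartite directed graph $G$, one can construct in polynomial time two tilings $S$ and $T$ of a five-bundle zonotope such that $d(S,T)=h(S,T)+2\tau(G)$.
\end{lemma}

\begin{proof}
{\em Construction.}
Number the vertices from $1$ to $\nu$, with one class of the bipartition coming first.
For each vertex $v$, draw the {\em column} $x=v$ and the {\em row} $y=\nu v$.
Let $[v,w]$ denote the {\em node} where column $v$ meets row $w$.
Some nodes are {\em gates}, at which one of the two directions has {\em priority}:
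\begin{itemize}
\item for each vertex $v$, the node $[v,v]$, where the row has priority;
\item for each arc $v\to w$, the node $[v,w]$, where the column has priority.
\end{itemize}
Through each gate draw a {\em diagonal} of slope $1$; it contains no other node.
For the vertices of the first class, orient the rows leftwards and the columns upwards.
For the other vertices, use the opposite orientations.
Then $[v,v]$ is the last gate on row $v$ and the first gate on column $v$.

Take a large disc around all the intersection points.
Replace each row and each column by a thin {\em strip} made of two pseudolines which cross once, and call this crossing the {\em token} of the strip.
In $S$, each token is at the beginning of its strip, before all the other lines.
In $T$, it is at the end.

Near a gate, the diagonal crosses the two lines of the row and the two lines of the column, in an order that we record by a word on the letters $\mathsf{r}$ and $\mathsf{c}$ (Fig.~\ref{fig:gate}).
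If the row has priority, we bend the diagonal so that the word is $\mathsf{crrc}$ in $S$ and $\mathsf{rccr}$ in $T$.
If the column has priority, we do the opposite.

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,5,10}{
\draw (\s-1,0)--(\s+2,0) (\s-1,1)--(\s+2,1) (\s,-1)--(\s,2) (\s+1,-1)--(\s+1,2);}
\draw[very thick,rounded corners] (-1,-0.8)--(0.4,-0.4)--(0.6,1.4)--(2,1.8);
\draw[very thick,rounded corners] (4.2,-1)--(4.6,0.4)--(6.4,0.6)--(6.8,2);
\draw[very thick,rounded corners] (9.2,-1)--(9.6,1.4)--(12,1.8);
\node at (0.5,-1.5){$\mathsf{crrc}$};
\node at (5.5,-1.5){$\mathsf{rccr}$};
\node at (10.5,-1.5){$\mathsf{rrcc}$};
\end{tikzpicture}
\caption{A gate which lets through the row token, the column token, or both.}
\label{fig:gate}
\end{figure}

Put the diagonals in bundle $3$, the two lines of each row in bundles $1$ and $2$, and those of each column in bundles $4$ and $5$.
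Do this so that the smaller index comes first, counterclockwise, at both ends of each strip.
The ends of the rows form two groups on the boundary, each of which reads $1,2,1,2,\ldots$
Outside the disc, sort each group into $1,\ldots,1,2,\ldots,2$ by adding crossings.
The rows appear in opposite orders in the two groups, so a line of bundle $1$ and a line of bundle $2$ from different rows get exactly one crossing.
Treat the columns likewise.
With the same added crossings in $S$ and $T$, we obtain two tilings of the zonotope $(\nu,\nu,g,\nu,\nu)$, where $g$ is the number of gates.

Consider a gate with diagonal $D$.
Let $i,j$ be the lines of the strip which has priority and $i',j'$ those of the other strip.
At the gate, the two lines of each strip have exchanged their places between $S$ and $T$.
With suitable names, the order along $D$ is thus
\begin{equation}\label{eq:gate}
i',i,j,j'\ \text{ in }S,\qquad j,j',i',i\ \text{ in }T.
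\end{equation}
Of the four triangles formed by $D$ and one line of each strip, two are inverted, while $(D,i,i')$ and $(D,j,j')$ are not.

{\em Upper bound.}
We move the tokens one at a time, each along its whole strip, at the cost of one flip for each line passed.
The only obstacle would be a crossing inside the strip.
A token can thus pass a gate whenever the two letters of its strip are adjacent in the word, and this leaves the word unchanged.
Let $P$ be the total number of lines that the tokens have to pass.

Exchanging two adjacent distinct letters of a word is a flip.
Each word of Fig.~\ref{fig:gate} is one flip away from $\mathsf{rcrc}$, so any two of them are linked by two flips.
To {\em switch} a gate is to give it its word in $T$, and to {\em open} it is to give it the word $\mathsf{rrcc}$.

Let $X$ be a set of $\tau(G)$ vertices such that $G-X$ is acyclic.
First, for each $v\in X$, open $[v,v]$, move the token of column $v$, and switch the other gates of this column.
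Next, take the vertices $w$ of $G-X$ in a topological order.
When $w$ is reached, the gates of all the arcs $v\to w$ have been switched.
We can thus move the token of row $w$, switch $[w,w]$, move the token of column $w$, and switch the other gates of this column.
Last, for each $v\in X$, move the token of row $v$ and switch $[v,v]$.

This leads to $T$ in $P+2g+2|X|$ flips.
The $P$ triangles flipped by the tokens are flipped only once.
All the other flips concern the four triangles of a gate described after \eqref{eq:gate}.
Hence $h=P+2g$ and $d\leq h+2\tau(G)$.

{\em Lower bound.}
Take any sequence of flips from $S$ to $T$.
Call a gate {\em broken} if $(D,i,i')$ or $(D,j,j')$ is flipped at some time.
These triangles are not inverted, and distinct gates have distinct diagonals.
If $B$ gates are broken, the sequence therefore has length at least $h+2B$.

For a strip and a gate on it, call {\em passage time} the first time when the triangle formed by the strip and the diagonal of the gate is flipped.
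Passage times increase along each strip.
Indeed, the diagonals do not cross one another, so their order along a line of the strip never changes, and the token starts before all of them.
Moreover, at an unbroken gate, the strip with priority has the smaller passage time.
Indeed, $i'$ always precedes $i$ on $D$, and $j$ always precedes $j'$.
When $(D,i',j')$ is flipped, $i'$ and $j'$ are adjacent on $D$, so that $j$ precedes $i$.
By \eqref{eq:gate}, $(D,i,j)$ has been flipped earlier.

Let $X$ be the set of the vertices whose row contains a broken gate, and let $v\to w$ be an arc of $G-X$.
The following passage times are increasing: row $v$ at $[v,v]$, column $v$ at $[v,v]$, column $v$ at $[v,w]$, row $w$ at $[v,w]$, row $w$ at $[w,w]$.
The graph $G-X$ is thus acyclic, and $B\geq|X|\geq\tau(G)$.
\end{proof}

For $n>5$, add one line for each further bundle, running along half of the boundary in the same way in $S$ and $T$.
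The proof of the lemma is unchanged.
The problem is in NP because $d\leq(n-2)h$ is polynomially bounded.
This proves Theorem~\ref{th:hard}.

\subsection{Many bundles}

It remains to prove the bound which does not depend on $n$.
We fix the target tiling $T$ and correct the lines one by one, in a random order.
The use of random pivots is in the spirit of \cite{ACN,CS}.
Unlike the transfers of Lemma~\ref{lem:weight}, these corrections may increase the Hamming-distance.
We shall control this increase through Lemma~\ref{lem:deviation}.

A line $f$ is {\em settled} in a tiling $S$ if $h_f=0$, that is, if it crosses the other lines in the same order as in $T$.
The cells of $T$ which border $f$ are then cells of $S$.
Moreover, $f$ cuts no inverted triangle $(i,j,k)$.
Indeed, if it crossed $i$ between $j$ and $k$, the three lines $j,f,k$ would come in the same order along $i$ in both tilings.

Let $F$ be a set of settled lines.
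They divide the disc into {\em regions}, and each line outside $F$ into {\em pieces}.
A line has at most one piece in each region, and each inverted triangle lies in a single region.
The lines which cross a given piece are the same in $S$ and in $T$, and they are not in $F$.
Their number is the {\em size} of the piece.

\begin{lemma}\label{lem:settle}
Let $F$ be a set of settled lines of $S$.
Assume that at most $N$ lines are outside $F$ and that all the pieces have size at most $m$.
For each line $p\notin F$, there is a sequence of $c_p$ flips from $S$ to a tiling $S^p$, such that:
\begin{enumerate}
\item the lines of $F\cup\{p\}$ are settled in $S^p$;
\item if a cell $u$ of $S$ and a cell $v$ of $T$ are on the same side of $p$, then $S^p$ has a cell $u'$ with $|u'-v|\leq|u-v|$;
\item $\sum_{p\notin F}c_p\leq 39\,m\,\lceil\log_2N\rceil\,h(S,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
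Orient $p$.
For each line which crosses $p$, write $-$ for the side where $p$ starts and $+$ for the other side.

{\em One transfer.}
Suppose that $i$ immediately precedes $j$ along $p$ in the current tiling, whereas $j$ precedes $i$ in $T$.
The triangle $\Delta=(i,j,p)$ is inverted and its $p$-side is not crossed.
Extend it slightly across $p$ to a wedge, and perform the transfer.
This exchanges $i$ and $j$ along $p$ and leaves the rest of the order on $p$ unchanged.
No line of $F$ cuts $\Delta$, so these lines remain settled.
If $\Delta$ is cut by $L$ lines and has $A$ interior crossings, then it contains $1+L+A$ cells, and the transfer costs $1+L+2A$ flips.
The cost is thus at most twice the number of cells in $\Delta$.

The cells in $\Delta$ have signs $(+,-)$ on $(i,j)$.
The transfer changes these two signs into $(-,+)$, and we say that these cells {\em jump}.
The sign vector of every other cell remains that of a cell.
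This accounts for all the cells of the new tiling but one, namely the small triangle between $p$ and the new crossing.
We claim that
\begin{quote}
$(*)$\quad a cell $v$ of $T$ which is on the same side of $p$ as $\Delta$ does not have signs $(+,-)$ on $(i,j)$.
\end{quote}
Indeed, in $T$ the line $p$ meets $j$ before $i$, so it avoids the quadrant $(+,-)$ of these two lines.
This quadrant thus lies on the same side of $p$ as its vertex $i\cap j$.
Since $(i,j,p)$ is inverted, this is the side opposite to $\Delta$.

By $(*)$, at least one of the two signs changed by a jump disagreed with $v$.
A jump therefore does not increase the distance to $v$.
Any sequence of such transfers thus satisfies the second assertion.

{\em Order of the transfers.}
We sort the lines along $p$ in rounds.
They are grouped into {\em blocks} of consecutive lines, initially one for each piece of $p$, and each block occupies the same positions as in $T$.
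In a round, call {\em early} the $\lceil b/2\rceil$ lines of a block of size $b$ which come first in $T$, and {\em late} the other ones.
As long as a late line $i$ immediately precedes an early line $j$ of the same block, perform the above transfer.
Then split each block into its early and late parts.
After at most $\lceil\log_2N\rceil$ rounds and exactly $h_p$ transfers, $p$ is settled.
This proves the first assertion.

{\em Cost.}
Put a marker in each cell of $S$ which is not a boundary cell, and add one in the small triangle created by each transfer.
Markers follow their cells.
Every cell which jumps carries a marker, so $c_p$ is at most twice the number of jumps of markers.

A marker never changes its region or its side of $p$.
All its jumps involve lines which cross the piece of $p$ in its region.
During one round, its sign on a late line can only go from $+$ to $-$, and its sign on an early line only from $-$ to $+$.
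Its jumps in this round thus involve disjoint pairs of lines, and there are at most $m/2$ of them.

We need a better bound for most markers.
For each initial marker, choose a corner $k\cap l$ of its cell in $S$.
Call a marker {\em exceptional} if it is added later, or if $(k,l,p)$ is an inverted triangle of $S$.
There are at most $h_p+4h_p$ exceptional markers.

Consider any other marker.
Let $v$ be the cell of $T$ at the crossing $k\cap l$ which agrees on $k$ and $l$ with the initial cell of the marker.
It is on the same side of $p$ as the marker.
Among the lines which cross $p$ in the region of the marker, let $E$ be the set of those on which the marker currently differs from $v$.
By $(*)$, each jump involves a line of $E$ and does not increase $|E|$.
As the jumps of a round involve disjoint pairs, their number is at most the initial value of $|E|$.
Initially, for each $i\in E$, the triangle $(i,k,l)$ is inverted.
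It lies in the region of the marker, so $p$ crosses the piece of $i$ which carries its $i$-side.

Let us sum these initial values over the markers and over $p$.
An inverted triangle has three vertices.
Each vertex is the chosen corner of at most four markers, and at most $m$ lines $p$ cross the piece which carries the opposite side.
The sum is thus at most $12mh$, where $h=h(S,T)$.
Altogether,
$$
\sum_{p\notin F}c_p\leq2\lceil\log_2N\rceil\Big(12mh+\frac m2\sum_p5h_p\Big)=39\,m\,\lceil\log_2N\rceil\,h,
$$
which is the third assertion.
\end{proof}

Let now $S_0\neq T$ be the initial tiling and $F_0$ the set of its settled lines.
There are $N\geq3$ other lines.
List them in a uniformly random order $p_1,\ldots,p_N$, and put $F_t=F_0\cup\{p_1,\ldots,p_t\}$.
Let $S_t$ be the tiling given by Lemma~\ref{lem:settle} for $S_{t-1}$, $F_{t-1}$ and $p_t$.
All the lines of $S_N$ are settled, so $S_N=T$ by Lemma~\ref{lem:weight}.
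The next lemma shows that the errors made on the way do not accumulate.

\begin{lemma}\label{lem:stable}
For every $t$, one has $\E\,h(S_t,T)\leq96\,h(S_0,T)$.
\end{lemma}

\begin{proof}
Fix a cell $v$ of $T$ and let $r_t$ be its distance to the nearest cell of $S_t$.
It suffices to prove that $\E\,r_t\leq3r_0$, since Lemma~\ref{lem:deviation} then gives
$$
\E\,h(S_t,T)\leq\tfrac83\,\E\,\rho(S_t,T)\leq8\,\rho(S_0,T)\leq96\,h(S_0,T).
$$

By Lemma~\ref{lem:path}, some path in $T$ goes from $v$ to a boundary cell and crosses only distinct lines.
Let $g_t$ be the number of lines that it crosses before it reaches a line of $F_t$ or its end.
The cell reached at this point is also a cell of $S_t$, so $r_t\leq g_t$.
The sequence $g_t$ is non-increasing.
Recall that if $x$ elements are drawn without replacement from an ordered set of size $M$, then on average $(M-x)/(x+1)$ elements precede all the drawn ones.
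Hence, for $1\leq s\leq t$,
\begin{equation}\label{eq:g}
\E\,g_{s-1}\leq\frac{N-s+1}{s},\qquad
\E\,[\,g_t\mid p_1,\ldots,p_s]\leq\frac{N-t}{t-s+1}.
\end{equation}

Before step $s$, choose a cell of $S_{s-1}$ nearest to $v$.
Say that step $s$ {\em fails} if this cell and $v$ differ on $p_s$.
If it does not fail, then $r_s\leq r_{s-1}$ by Lemma~\ref{lem:settle}.
Let $B_s$ be the event that step $s$ is the first one to fail.
Given $p_1,\ldots,p_{s-1}$, its probability is at most $r_0/(N-s+1)$.
Combining this with $g_t\leq g_{s-1}$ and the first bound in \eqref{eq:g}, or else with the second bound, we get
$$
\E\,[\mathbf 1_{B_s}\,g_t]\leq\min\Big(\frac{r_0}{s},\frac{r_0}{t-s+1}\Big)\leq\frac{2r_0}{t+1}.
$$
If none of the first $t$ steps fails, then $r_t\leq r_0$.
Therefore $\E\,r_t\leq r_0+2r_0t/(t+1)\leq3r_0$.
\end{proof}

\begin{lemma}\label{lem:many}
For some order of the lines, the above sequence from $S_0$ to $T$ has $O\big(h(S_0,T)\log^3N\big)$ flips, with an absolute implied constant.
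\end{lemma}

\begin{proof}
Put $m_0=N$, and $m_t=4N\ln N/t$ for $1\leq t<N$.
Let $G_t$ be the event that all the pieces defined by $F_t$ have size at most $m_t$.
The event $G_0$ always holds.
If $G_t$ fails, then in $T$ some line outside $F_0$ has a run of $x=\lfloor m_t\rfloor+1$ consecutive crossings with lines outside $F_t$.
There are at most $N^2$ runs of this length which involve only lines outside $F_0$.
The $x$ crossing lines of a given run avoid $p_1,\ldots,p_t$ with probability at most $(1-t/N)^x\leq N^{-4}$.
All the events $G_t$ thus hold together with probability at least $1-1/N\geq2/3$.

Let $\ell_t$ be the number of flips from $S_t$ to $S_{t+1}$.
Both $G_t$ and $S_t$ are determined by $p_1,\ldots,p_t$, and $p_{t+1}$ is uniform among the $N-t$ remaining lines.
Lemmas~\ref{lem:settle} and~\ref{lem:stable} give
$$
\E\,[\mathbf 1_{G_t}\,\ell_t]\leq39\cdot96\,\lceil\log_2N\rceil\,\frac{m_t}{N-t}\,h(S_0,T).
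$$
Moreover,
$$
\sum_{t=0}^{N-1}\frac{m_t}{N-t}=1+4\ln N\sum_{t=1}^{N-1}\Big(\frac1t+\frac1{N-t}\Big)\leq1+8\ln N\,(1+\ln N).
$$
Conditionally on all the events $G_t$, the expected total number of flips is therefore $O(h(S_0,T)\log^3N)$, and some order does at least as well.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.
In particular, the Hamming-distance approximates the flip-distance within a factor $3$ for decagonal tilings, and within a factor $O(\log^3N)$ for arrangements of $N$ pairwise crossing pseudolines, although exact computation is NP-hard in both cases.

We do not claim that these factors are optimal; for $n=4$, the true factor is $1$ rather than $2$.
For $n=5$, however, no factor $1+o(1)$ is possible.
Take the pair of \cite{BFRR} with $h=32$ and $d=34$, and replace each line by $M$ parallel copies.
Then $h=32M^3$.
Keeping one random copy of each line retains a given flip with probability $M^{-3}$, so $d\geq34M^3$.
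We know of no family for which $d/h$ is unbounded, and we could neither prove nor disprove that $d=O(h)$ uniformly in $n$.

\end{document}
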